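\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\newenvironment{stmt}[1]{\par\bigskip\noindent\textbf{#1}\ \itshape}{\par\bigskip}
\newcommand{\bp}{\noindent\textbf{Proof.}\ }
\newcommand{\qe}{\hfill$\Box$\par}
\newcommand{\parthead}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}

\title{\bf Holomorphic Equivariant Cohomology via\\ an Arbitrary Holomorphic Vector Field}
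\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent\textbf{Abstract}\quad
We remove the transversality hypothesis from the localization theorem of Bismut and Feng. Every holomorphic vector field $v$ on a compact complex manifold $X$ has a canonical formal center manifold $W$ along its zero set, and restriction to $W$ is an isomorphism on holomorphic equivariant cohomology with coefficients in any holomorphic vector bundle. An invariant submanifold has the same property if and only if it contains $W$. In particular the theorem of Bismut and Feng has a converse. We also show that formal submanifolds cannot be avoided, by constructing a compact $X$ on which $W$ diverges at every zero of $v$.

\smallskip
\noindent\textbf{2020 MR Subject Classification 32M25, 32S65, 32J18}}

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$, let $v$ be a holomorphic vector field on $X$, and let $\xi$ be a holomorphic vector bundle over $X$. Give a smooth $\xi$-valued form of type $(p,q)$ the degree $q-p$, and let $i(v)$ denote contraction with $v$. Then $\bar\partial+i(v)$ is a differential of degree one. Its cohomology $H_v^{(\cdot)}(X,\xi)$ is the \textbf{holomorphic equivariant cohomology} of [L]. By the Dolbeault lemma,
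\begin{equation}\label{eq:K}
H_v^{(r)}(X,\xi)=\mathbb H^r(X,K_X\otimes\xi),\qquad
K_X=\bigl(\Omega^n_X\xrightarrow{i(v)}\cdots\xrightarrow{i(v)}\Omega^1_X\xrightarrow{i(v)}\cO_X\bigr),
\end{equation}
where the sheaf $\Omega_X^p$ of holomorphic $p$-forms is placed in degree $-p$.

Let $Y$ be the zero set of $v$ and let $I=i(v)\Omega^1_X$ be the ideal generated by the components of $v$. For $y\in Y$ let $L_y=[v,\cdot\,]$ be the linear part of $v$, acting on $T_yX$. One calls $v$ \textbf{transversal} if $Y$ is a submanifold and $L_y$ induces an automorphism of $T_yX/T_yY$ for every $y\in Y$.

\bigskip
Carrell and Lieberman [CL] used $K_X$ to relate the Hodge numbers of a K\"ahler manifold to the dimension of $Y$. For transversal $v$ on any compact $X$, Liu [L] showed that $\dim H_v^{(\cdot)}(X,\C)$ is at least the dimension of the Dolbeault cohomology of $Y$. Bismut [Bis, Theorem 5.1] proved that restriction to $Y$ is an isomorphism between these two spaces. Feng [F, Theorem 1.1] extended this to arbitrary $\xi$ by analytic localization, and Bruzzo and Rubtsov [BR, Sect.~3] gave a version for Atiyah algebroids. Serganova and Sherman [SS, Theorem 4.1] proved an analogue for an odd vector field with semisimple square on an affine supervariety. There the zero set may be replaced by a given smooth invariant subvariety which contains it and along which the field is normally nondegenerate.

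\bigskip
In this paper we make no assumption on $v$. Thus $Y$ may be singular, $I$ need not be radical, and $L_y$ may have nilpotent Jordan blocks. We determine all the invariant submanifolds to which $H_v^{(\cdot)}(X,\xi)$ localizes for every $\xi$.

Put $\hO=\varprojlim\cO_X/I^k$, a sheaf supported on $Y$. A \textbf{formal subspace} $S$ is given by a locally finitely generated ideal $J_S\subset\hO$. It passes through $y$ if $J_{S,y}\neq\hO_y$. It is a \textbf{formal submanifold} if at each such point $J_{S,y}$ is generated by elements with independent differentials, and it is \textbf{invariant} if $vJ_S\subset J_S$. For invariant $S$ we set
\begin{equation}\label{eq:KS}
K_S=(K_X\otimes\hO)/(J_S,dJ_S),\qquad H_v^{(r)}(S,\xi)=\mathbb H^r(X,K_S\otimes\xi),
\end{equation}
and denote the restriction map by $j^*:K_X\to K_S$.

A closed complex subspace $S$ of $X$, or of an open neighborhood of $Y$, defines a formal subspace by completion. If it is an invariant complex submanifold, then \eqref{eq:KS} is the usual holomorphic equivariant cohomology of $(S,v|_S)$ with coefficients in $\xi|_S$, and $j^*$ is the pull-back of forms (see Lemma 2.1). So the following theorem applies to ordinary subspaces as well.

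\begin{stmt}{Theorem 1.1}
Let $v$ be any holomorphic vector field on a compact complex manifold $X$.

\smallskip
{\rm (a)} There is a unique invariant formal submanifold $W$ which passes through every $y\in Y$ with tangent space $T_yW=\ker L_y^n$. The map $j^*:K_X\to K_W$ is a quasi-isomorphism of complexes of sheaves. Hence, for every holomorphic vector bundle $\xi$,
\begin{equation}\label{eq:main}
j^*:H_v^{(\cdot)}(X,\xi)\xrightarrow{\ \sim\ }H_v^{(\cdot)}(W,\xi).
\end{equation}

{\rm (b)} For an invariant formal submanifold $S$ the following are equivalent:
\begin{itemize}
\item[\rm (i)] $j^*:H_v^{(\cdot)}(X,\xi)\to H_v^{(\cdot)}(S,\xi)$ is an isomorphism for every $\xi$;
\item[\rm (ii)] $j^*:H_v^{(0)}(X,\C)\to H_v^{(0)}(S,\C)$ is injective;
\item[\rm (iii)] $S$ passes through every $y\in Y$, and $L_y$ is invertible on $T_yX/T_yS$;
\item[\rm (iv)] $S$ contains $W$, that is, $J_S\subset J_W$.
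\end{itemize}

{\rm (c)} Let $S$ be any invariant formal subspace, possibly singular or non-reduced. If $K_X\to K_S$ is a quasi-isomorphism of complexes of sheaves, then $S$ contains $W$.

\smallskip
{\rm (d)} Write $\Omega^p_W$ for the term of $K_W$ in degree $-p$. For all large $k$, the complex $K_W$ may be replaced in {\rm (a)} by its quotient with terms $\Omega_W^p/I^{k-p}\Omega_W^p$. This is a complex of coherent sheaves on the compact complex subspace of $X$ defined by $J_W+I^k\hO$.
\end{stmt}

We call $W$ the \textbf{formal center manifold} of $v$. Taking $S=Y$, we recover the theorem of Bismut and Feng and obtain its converse.

\begin{stmt}{Corollary 1.2}
Suppose that the set $Y$ is a submanifold. If $v$ is transversal, then $W=Y$ and
\[
j^*:H_v^{(r)}(X,\xi)\to\bigoplus_{q-p=r}H^{p,q}(Y,\xi|_Y)
\]
is an isomorphism for all $r$ and $\xi$. If $v$ is not transversal, this map is not injective for $r=0$ and $\xi=\C$.
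\end{stmt}

One would like to replace $W$ by a compact submanifold of $X$, or at least by a submanifold of a neighborhood of $Y$. This is possible when $X$ is projective (Remark 3.4). Center manifolds of germs of vector fields often diverge, but a vector field on a compact manifold is complete, and completeness is a strong restriction. For example, it forces convergence at an isolated saddle-node in dimension two ([Reb]; see also [Rei]). Our second theorem shows that in general no such replacement exists.

\begin{stmt}{Theorem 1.3}
There are a connected compact complex manifold $X$ of dimension $12$ and a holomorphic vector field $v$ on $X$ with the following properties. The ideal $I$ defines a non-empty reduced submanifold $Y$ of codimension two. The formal center manifold $W$ has codimension one, and
\[
J_{W,y}\cap\cO_{X,y}=0\qquad\text{for every }y\in Y.
\]
Consequently, let $S$ be an invariant closed complex subspace of an open neighborhood of $Y$, and suppose that $S$ does not contain a neighborhood of $Y$. Then $K_X\to K_S$ is not a quasi-isomorphism. If $S$ is a submanifold, $j^*$ is not injective on $H_v^{(0)}(X,\C)$.
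\end{stmt}

We make no claim that the dimension $12$ is minimal.

\bigskip
We construct $W$ from the Jordan decomposition of $v$ on the sheaves $\cO_X/I^k$. At a single point this is a classical device in the theory of normal forms (cf.\ [IY]), and the semisimple case appears in [SS, Sect.~4]. The implication (iii)$\Rightarrow$(i) is a local Koszul computation of the kind used in [Bis] and [SS]. The converse comes from restricting the cohomology class of a point. The manifold in Theorem 1.3 is a $\PP^1$-bundle. Its base borrows from the constructions of Inoue [In] and Blanchard [Bl]. The bundle is defined by residue conditions familiar from soliton theory, with poles in geometric progression as for the self-similar potentials of Shabat [Sh].

\section{The formal center manifold $W$}

This section has three parts. In \textbf{a)} we collect what we need about completion along $Y$. In \textbf{b)} we construct $W$, and in \textbf{c)} we prove a minimality property of it.

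\parthead{a) Completion along $Y$}

For $y\in Y$ the stalk $\hO_y$ is a Noetherian local ring, it is flat over $\cO_{X,y}$, and
\[
\hO_y/I^k\hO_y=\cO_{X,y}/I_y^k
\]
for all $k$ (see [BS, Chapter VI] and [Bin]). Hence $\hO_y$ and $\cO_{X,y}$ have the same completion at their maximal ideals. So $\hO_y$ is regular of dimension $n$. We write $\m$ for its maximal ideal.

Since $dI^{k+1}\subset I^k\Omega^1_X$ and $v\cO_X\subset I$, the operators $d$ and $v$ extend to $\hO$, and $v$ preserves the powers of $I$ and of $\m$. The action of $v$ on $\m/\m^2=T^*_yX$ is minus the transpose of $L_y$. The identity $i(v)df=vf$ shows that $(J_S,dJ_S)$ is a subcomplex when $S$ is invariant, so \eqref{eq:KS} makes sense.

\begin{stmt}{Lemma 2.1}
Let $J$ be a coherent ideal on an open neighborhood of $Y$ with $vJ\subset J$, and put $K=K_X/(J,dJ)$. Then $K\to K\otimes\hO$ is a quasi-isomorphism. In particular so is $K_X\to K_X\otimes\hO$.
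\end{stmt}

\bp On $K$ we have $i(v)\circ(df\wedge)+(df\wedge)\circ i(v)=vf$. The functions $vf$ generate $I$, so $I$ annihilates each cohomology sheaf $\mathcal H$ of $K$. By flatness, the corresponding cohomology sheaf of $K\otimes\hO$ is $\mathcal H\otimes\hO=\mathcal H\otimes(\hO/I\hO)=\mathcal H$.\qe

\medskip
Note that $K\otimes\hO$ is the complex \eqref{eq:KS} attached to the ideal $J\hO$. This justifies the convention on ordinary subspaces made in the Introduction.

\parthead{b) Construction of $W$}

Because $v\cO_X\subset I$, the derivation $v$ acts $\cO_X$-linearly on $I^l/I^{l+1}$. This is a coherent sheaf on a compact space, so its endomorphism algebra is finite dimensional. It follows that, for each $k$, the action of $v$ on the sheaf $\cO_X/I^k$ is annihilated by a non-zero polynomial with constant coefficients.

Let $\pi_\lambda$ be the projection of $\cO_X/I^k$ onto the generalized eigensheaf of $v$ with eigenvalue $\lambda\in\C$. It is a polynomial in $v$. These projections are compatible as $k$ varies, so they define a $\C$-linear endomorphism $\pi_\lambda$ of $\hO$ commuting with $v$. On each finite dimensional quotient $\hO_y/\m^k$ it induces the projection onto the generalized $\lambda$-eigenspace. We define
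\begin{equation}\label{eq:JW}
J_W=\text{the ideal of $\hO$ generated by the subsheaves }\pi_\lambda\hO,\quad\lambda\neq0.
\end{equation}

\begin{stmt}{Proposition 2.2}
The ideal $J_W$ defines an invariant formal submanifold $W$. It passes through every $y\in Y$, and $T_yW=\ker L_y^n$.
\end{stmt}

\bp The ideal is invariant because $v$ commutes with $\pi_\lambda$. Fix $y\in Y$. Choose coordinates $x_1,\dots,x_n$ centered at $y$ such that $dx_a(y)$ is a generalized eigenvector of $v$, with eigenvalue $\lambda_a$. Order them so that $\lambda_a\neq0$ exactly for $a\le m$. Put $z_a=\pi_{\lambda_a}x_a$. Then $z_a\equiv x_a$ modulo $\m^2$ at $y$, so the $dz_a$ are independent at all $y'\in Y$ near $y$. It suffices to show that at these points $z_1,\dots,z_m$ vanish and generate $J_{W,y'}$.

The field $v$ acts by zero on the residue field at $y'$. Hence $z_a(y')=0$ for $a\le m$. For every $a$, the image of $z_a-z_a(y')$ in $\hO_{y'}/\m^k$ lies in the generalized $\lambda_a$-eigenspace, and these images generate that algebra. Since $v$ is a derivation, generalized eigenvalues add under multiplication. So a generalized eigenspace with non-zero eigenvalue is spanned by monomials which contain one of $z_1,\dots,z_m$.

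Thus for $f\in\hO_{y'}$ and $\lambda\ne0$ we have $\pi_\lambda f\in(z_1,\dots,z_m)+\m^k$ for all $k$. By Krull's intersection theorem, $\pi_\lambda f\in(z_1,\dots,z_m)$.\qe

\parthead{c) A minimality property}

\begin{stmt}{Lemma 2.3}
Let $W'$ be an invariant formal submanifold through $y$ such that $L_y$ is nilpotent on $T_yW'$. Let $J\subset\hO_y$ be an ideal such that $vJ\subset J$ and $v$ is surjective on $J/\m J$. Then $J\subset J_{W',y}$.
\end{stmt}

\bp Put $A=\hO_y/J_{W',y}$ and $\bar J=JA$. The field $v$ is zero on $A/\m A$ and nilpotent on $\m A/\m^2A$. By the Leibniz rule it is nilpotent on each $A/\m^kA$.

By the Artin--Rees lemma, $\bar J\cap\m^kA\subset\m\bar J$ for large $k$. Then $\bar J/\m\bar J$ is a subquotient of $A/\m^kA$, so $v$ is nilpotent on it. It is also a quotient of $J/\m J$, so $v$ is surjective on it. Hence $\bar J/\m\bar J=0$, and $\bar J=0$ by Nakayama's lemma.\qe

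\medskip
If $W$ and $W'$ both have the properties in Proposition 2.2, then $v$ is invertible on both conormal spaces. Lemma 2.3, applied in both directions, gives $W=W'$. The same argument shows that $J_{W,y}$ depends only on the germ of $v$ at $y$.

\section{The proof of Theorem 1.1}

We first describe the restriction map on stalks. Derived tensor products below are taken over $\cO_{X,y}$, and $\C$ is its residue field.

\begin{stmt}{Lemma 3.1}
Let $S$ be an invariant formal submanifold through $y\in Y$. If $L_y$ is invertible on $T_yX/T_yS$, then $j^*:K_{X,y}\to K_{S,y}$ is a quasi-isomorphism. Otherwise $j^*$ induces the zero map
\[
H^{-n}(\C\otimes^{\bf L}K_{X,y})\to H^{-n}(\C\otimes^{\bf L}K_{S,y}).
\]
\end{stmt}

\bp By Lemma 2.1 we may replace $K_{X,y}$ by $\widehat K=K_{X,y}\otimes\hO_y$. Choose regular parameters $z_1,\dots,z_n$ of $\hO_y$ with $J_{S,y}=(z_1,\dots,z_m)$. Then $\widehat K$ is the Koszul complex of $(vz_1,\dots,vz_n)$, with generators $dz_a$. By invariance,
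\[
vz_a=\sum_{c\le m}B_{ac}z_c\qquad(a\le m)
\]
for a matrix $B$ over $\hO_y$. Its value $B(y)$ is the matrix of $v$ on the conormal space of $S$.

Let $K'$ be the Koszul complex over $\hO_y$ of $(z_1,\dots,z_m,vz_{m+1},\dots,vz_n)$, with generators $e_1,\dots,e_n$. Define morphisms of differential graded algebras
\[
\widehat K\xrightarrow{\ \Phi\ }K'\xrightarrow{\ \Psi\ }K_{S,y}
\]
as follows. The map $\Phi$ is $\hO_y$-linear, with $\Phi(dz_a)=\sum_cB_{ac}e_c$ for $a\le m$ and $\Phi(dz_a)=e_a$ for $a>m$. The map $\Psi$ reduces coefficients modulo $J_S$, with $\Psi(e_a)=0$ for $a\le m$ and $\Psi(e_a)=dz_a$ for $a>m$. Then $j^*=\Psi\Phi$. Since $z_1,\dots,z_m$ is a regular sequence, $\Psi$ is a quasi-isomorphism.

If $\det B(y)\neq0$, then $\Phi$ is an isomorphism, which gives the first assertion. In degree $-n$ the map $\Phi$ is multiplication by $\det B$. Both $\widehat K$ and $K'$ are bounded complexes of flat $\cO_{X,y}$-modules, and $\C\otimes\hO_y=\C$. So if $\det B(y)=0$, the map induced by $\Phi$ on $H^{-n}(\C\otimes^{\bf L}\,\cdot\,)$ is zero.\qe

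\medskip
The next lemma turns the second case into a global obstruction.

\begin{stmt}{Lemma 3.2}
For each $y\in Y$ there is a non-zero class $[y]\in H_v^{(0)}(X,\C)$ with the following property. Let $S$ be an invariant formal submanifold. If $S$ does not pass through $y$, or if $L_y$ is not invertible on $T_yX/T_yS$, then $j^*[y]=0$.
\end{stmt}

\bp Let $\C_y$ be the skyscraper sheaf at $y$, and work in the derived category of sheaves of $\cO_X$-modules. Near $y$, the sheaf $\C_y$ is resolved by the Koszul complex of a coordinate system, which is self-dual up to a shift by $n$. For a bounded complex $F$, the cohomology sheaves of $R\mathcal Hom(\C_y,F)$ are supported at $y$. Therefore
\begin{equation}\label{eq:hom}
\Hom(\C_y,F)\cong H^{-n}(\C\otimes^{\bf L}F_y),
\end{equation}
functorially in $F$.

The differential of $K_X$ vanishes at $y$, so for $F=K_X$ this space is the line $\Lambda^nT^*_yX$. Let $\delta:\C_y\to K_X$ be a generator, and let $[y]\in\mathbb H^0(X,K_X)$ be the image of $1\in H^0(X,\C_y)$.

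The projection $K_X\to\Omega^n_X[n]$ is a morphism of complexes, and it induces an isomorphism on the spaces \eqref{eq:hom}. So it takes $\delta$ to a non-zero element of $\Ext^n(\C_y,\Omega^n_X)$. The natural map
\[
\Ext^n(\C_y,\Omega^n_X)\to H^n(X,\Omega^n_X)
\]
is injective, since it is Serre dual to the evaluation map $H^0(X,\cO_X)\to\C$. Hence $[y]$ has non-zero image in $H^n(X,\Omega_X^n)$, and $[y]\neq0$.

If $S$ does not pass through $y$, then $K_{S,y}=0$, and $j^*\circ\delta=0$ by \eqref{eq:hom}. If $L_y$ is not invertible on $T_yX/T_yS$, then $j^*\circ\delta=0$ by \eqref{eq:hom} and Lemma 3.1. In both cases $j^*[y]=0$.\qe

\medskip
For $k\ge n$ let $F^k\subset K_W$ be the subcomplex with terms $I^{k-p}\Omega^p_W$. The following is a uniform version of an argument of Serre [Se, Chapter IV].

\begin{stmt}{Lemma 3.3}
There is $k_0$ such that $F^k$ is exact for all $k\ge k_0$.
\end{stmt}

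\bp Let $A$ be a graded ring generated over a Noetherian ring $A_0$ by finitely many elements $f_a$ of degree one. The homology of the Koszul complex of the $f_a$ is a finitely generated graded $A$-module killed by all $f_a$. Hence it vanishes in large degrees. We use this fact twice.

In the notation of Proposition 2.2, $K_W$ is near $y$ the Koszul complex over $\cO_W=\hO/J_W$ of the elements $f_a=vz_a$, $a>m$. These elements generate $I\cO_W$. First take $A=\bigoplus_kI^k\cO_{W,y}$. The degree $k$ part of its Koszul complex is $F^k_y$. So $F^k_y$ is exact when $k$ is large, with a bound depending on $y$.

Next let $Q$ be a small closed polydisc about $y$. The ring $\cO_X(Q)$ is Noetherian [Fr], and the sheaves $\mathcal G_k=I^k\cO_W/I^{k+1}\cO_W$ are $\cO_X$-coherent. By Cartan's Theorem B, the $f_a$ generate $A=\bigoplus_k\mathcal G_k(Q)$ over $\cO_X(Q)$. Hence the complex of sections of $F^k/F^{k+1}$ over $Q$ is exact for large $k$. By Theorems A and B, $F^k/F^{k+1}$ is then exact at every point of $Q$.

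Since $Y$ is compact, there is $k_0$ such that $F^k/F^{k+1}$ is exact for all $k\ge k_0$. So $F^l\to F^k$ is a quasi-isomorphism for $l\ge k\ge k_0$. At any given point $F^l$ is exact for large $l$, and the lemma follows.\qe

\bigskip
\noindent\textbf{Proof of Theorem 1.1.} Existence and uniqueness of $W$ were shown in Section 2.

Suppose that $S$ satisfies (iii). By Lemma 3.1, $K_X\to K_S$ is a quasi-isomorphism at the points of $Y$. Outside $Y$ both complexes are exact. The map is $\cO_X$-linear, so it remains a quasi-isomorphism after tensoring with $\xi$. This proves (iii)$\Rightarrow$(i). Since $W$ satisfies (iii), it also completes the proof of (a).

The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) is Lemma 3.2. If (iii) holds, then $v$ is invertible on the conormal space $J_{S,y}/\m J_{S,y}$, and Lemma 2.3 gives (iv). If (iv) holds, then $S$ passes through every $y\in Y$ and $T_yX/T_yS$ is a quotient of $T_yX/T_yW$. This gives (iii), so (b) is proved.

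In the situation of (c), Lemma 2.1 shows that the kernel $(J_S,dJ_S)$ of the surjection $K_X\otimes\hO\to K_S$ is exact. Exactness in degree zero means
\[
J_S=i(v)\bigl(J_S\,\Omega^1_X+\hO\,dJ_S\bigr)=IJ_S+\hO\,vJ_S .
\]
Hence $v$ is surjective on $J_{S,y}/\m J_{S,y}$ for every $y\in Y$, and Lemma 2.3 gives $J_S\subset J_W$.

Finally, (d) follows from (a) and Lemma 3.3.\qe

\bigskip
\noindent\textbf{Proof of Corollary 1.2.} The submanifold $Y$ is invariant and $v|_Y=0$, so $H_v^{(\cdot)}(Y,\xi)$ is Dolbeault cohomology. For $S=Y$, condition (iii) is transversality. When it holds, $T_yY=\ker L_y^n$, and $W=Y$ by uniqueness. Now apply Theorem 1.1(b).\qe

\bigskip
\noindent\textbf{Remark 3.4}\ Let $X$ be connected and projective, and let $Y\neq\emptyset$. It is classical that $v$ is then the restriction of a linear vector field for some embedding $X\subset\PP^N$. The stabilizer of $X$ is an algebraic group, so the semisimple part $v_s$ of that linear field is tangent to $X$. The zero set of $v_s$ in $X$ is a compact $v$-invariant submanifold containing $Y$, with tangent space $\ker L_y^n$ at $y\in Y$. Its completion is therefore $W$.

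\bigskip
\noindent\textbf{Remark 3.5}\ Two statements in the arXiv version of [BR] may appear to cover non-transversal fields. The hypothesis of its Section 3, for the tangent algebroid, is phrased as injectivity of $L_y:T_yX/T_yY\to T_yX$. It has to be read as transversality: in Theorem 1.3 this map is injective, and restriction to $Y$ is not an isomorphism. Its Section 2 asserts that $K_X\to K_X\otimes\cO_X/I$ is always a quasi-isomorphism. This is a different map from ours, and the assertion fails in degree $-1$ for $z\,\partial/\partial z$ on $\PP^1$.

\section{The proof of Theorem 1.3}

Throughout this section $\ii=\sqrt{-1}$ and
\[
P=\{(u,b)\in\C^2:\ (\im u,b)\neq(0,0)\},\qquad w=b\,\frac{\partial}{\partial u}.
\]
In \textbf{a)} we construct a compact manifold $M$ with a vector field modelled on $(P,w)$. In \textbf{b)} we construct a rank two bundle $E$ over $M$ to which this field lifts. In \textbf{c)} we show that the center manifold of the induced field on $X=\PP(E)$ diverges.

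\parthead{a) The base manifold}

Let $\ve=(3+\sqrt5)/2$ and $q=\ve^2$. Write $a\mapsto a'$ for the conjugation of $\Z[\ve]$, so that $\ve'=\ve^{-1}$ and $a+a'\in\Z$. The group $\Gamma_0=\Z[\ve]\rtimes\langle g\rangle$, in which $g$ multiplies $\Z[\ve]$ by $q$, acts on $P$ by
\[
a\cdot(u,b)=(u+2\pi a,b),\qquad g\cdot(u,b)=(qu,qb).
\]
This action preserves $w$. It is not proper, and we add variables to make it so.

Let $\eta>1$ be the real root of $\eta^3=\eta+1$. It is a unit, and its two conjugates are not real. Consider the lattice of rank $17$
\[
\Lambda=\Z[\ve]\oplus\Z[\eta]\oplus\bigl(\Z[\ve]\otimes\Z[\eta]\otimes\Z[\ii]\bigr),
\]
with the commuting automorphisms given by multiplication by
\[
g=(\ve^2,\ 1,\ \ve\otimes1\otimes1),\qquad h=(1,\ \eta^2,\ 1\otimes\eta\otimes1).
\]
We use the following linear coordinates on $\Lambda_\R=\Lambda\otimes\R$.
\begin{itemize}
\item On the first summand, the real coordinates $x_0(a)=2\pi a$ and $x_1(a)=2\pi a'$.
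\item On the second summand, the real embedding $x_2$ and a non-real embedding $z_3$.
\item On the third summand, the six ring homomorphisms $z_0,z_4,\dots,z_8$ to $\C$ which fix $\ii$. Here $z_0$ sends $\ve$ to $\ve^{-1}$ and $\eta$ to $\eta$.
\end{itemize}
Each coordinate is an eigenvector of $g$ and $h$, and
\begin{equation}\label{eq:gh}
\begin{aligned}
g(x_0,x_1,x_2,z_0)&=(qx_0,\ q^{-1}x_1,\ x_2,\ \ve^{-1}z_0),\\
h(x_0,x_1,x_2,z_0)&=(x_0,\ x_1,\ \eta^2x_2,\ \eta z_0).
\end{aligned}
\end{equation}

Let $N=\bigl((\R\times\C)\setminus\{0\}\bigr)\times\C^*$, with coordinates $(x_3,b,\zeta)$, and put
\[
g(x_3,b,\zeta)=(qx_3,qb,\ve\zeta),\qquad h(x_3,b,\zeta)=(x_3,b,\eta\zeta).
\]
The proper map $(\log|(x_3,b)|,\log|\zeta|):N\to\R^2$ turns $g$ and $h$ into independent translations. So $\Z^2=\langle g,h\rangle$ acts on $N$ freely, properly and cocompactly. Hence the same is true of the action of $\Gamma=\Lambda\rtimes\Z^2$ on $\widetilde M=\Lambda_\R\times N$, where $\Lambda$ acts by translation. Put $M=\widetilde M/\Gamma$.

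\begin{stmt}{Lemma 4.1}
The connected compact manifold $M$ has a complex structure for which $\widetilde M=P\times\C^*\times\C^8$. The projection $\widetilde M\to P$ is equivariant for the natural homomorphism $\Gamma\to\Gamma_0$, and $w$ descends to $M$.
\end{stmt}

\bp Set
\[
u=x_0+\ii x_3,\qquad z_1=z_0+\zeta x_1,\qquad z_2=\bar z_0+\ii\zeta^{-1}x_2 .
\]
For fixed $\zeta$ the real linear map $(x_1,x_2,z_0)\mapsto(z_1,z_2)$ is bijective. Indeed, $z_1=z_2=0$ gives $|\zeta|^2x_1=\ii x_2$, so $x_1=x_2=0$ and $z_0=0$. Thus $(u,b,\zeta,z_1,\dots,z_8)$ is a diffeomorphism of $\widetilde M$ onto $P\times\C^*\times\C^8$.

An element of $\Lambda$ fixes $b$ and $\zeta$. It adds $2\pi a$ to $u$, where $a$ is its first component, and it adds a holomorphic function of $\zeta$ to each $z_k$. By \eqref{eq:gh},
\[
\begin{aligned}
g(u,b,\zeta,z_1,z_2)&=(qu,\ qb,\ \ve\zeta,\ \ve^{-1}z_1,\ \ve^{-1}z_2),\\
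h(u,b,\zeta,z_1,z_2)&=(u,\ b,\ \eta\zeta,\ \eta z_1,\ \eta z_2),
\end{aligned}
\]
and both maps multiply $z_3,\dots,z_8$ by constants. All these transformations are holomorphic and preserve $b\,\partial/\partial u$.\qe

\parthead{b) A bundle of rank two}

Put $\Sigma=\{q^k:k\in\Z\}$, and let $\cC$ be the union of the circles $|b|=q^{k+1/2}$, $k\in\Z$. The letters $\sigma,\tau$ will denote elements of $\Sigma$. For $b\in\cC$ we have
\begin{equation}\label{eq:dist}
|b\pm\sigma|\ge(1-q^{-1/2})\,\sigma .
\end{equation}
Let $U\subset P$ be open. We call a meromorphic function on $U\setminus\{b=0\}$ \emph{tame} if it is bounded on $Q\cap\{b\in\cC\}$ for each compact $Q\subset U$. A tame function without poles extends holomorphically to $U$. This follows from the maximum principle on the annuli between consecutive circles and Riemann's extension theorem.

Let $\cE(U)$ be the set of pairs $s=(s_1,s_2)$ of tame functions whose only poles are simple poles along the lines $b=-\sigma$, and which satisfy
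\begin{equation}\label{eq:s}
s_1(u,\sigma)=e^{\ii u/\sigma}s_2(u,\sigma),\qquad
\Res_{b=-\sigma}s_1=e^{-\ii u/\sigma}\Res_{b=-\sigma}s_2
\end{equation}
for all $\sigma\in\Sigma$. These conditions are local, so $\cE$ is a sheaf of $\cO_P$-modules. It is preserved by the involution
\begin{equation}\label{eq:inv}
(s_1,s_2)(u,b)\longmapsto(s_2,s_1)(-u,b).
\end{equation}

\begin{stmt}{Lemma 4.2}
The sheaf $\cE$ is locally free of rank two.
\end{stmt}

\bp Near $b=\sigma$ a basis is given by $(e^{\ii u/\sigma},1)$ and $(b-\sigma,0)$. Near $b=-\sigma$ a basis is given by $(b+\sigma)^{-1}(e^{-\ii u/\sigma},1)$ and $(1,0)$. At the other points with $b\neq0$ there is no condition. It remains to treat the points with $b=0$. There $\im u\ne0$, and by \eqref{eq:inv} we may work in a half-plane $\im u>\delta>0$.

The function
\[
\phi(b)=\prod_{k\le0}\frac{b-q^k}{b+q^k}\ \prod_{k>0}\frac{q^k-b}{q^k+b}
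\]
is meromorphic on $\C^*$, with simple zeros on $\Sigma$ and simple poles on $-\Sigma$. It satisfies $\phi(qb)=-\phi(b)$ and $\phi(-b)=1/\phi(b)$. Hence $\phi$ and $1/\phi$ are bounded on $\cC$, and
\[
|\phi'(\sigma)|=|\phi'(1)|/\sigma,\qquad \Res_{b=-\sigma}\phi=-1/\phi'(\sigma).
\]
Put $t=(t_1,t_2)=(s_1/\phi,s_2)$. Then $s$ is a section of $\cE$ if and only if $t$ is tame, the only poles of $t_1$ are simple poles on $\Sigma$, the only poles of $t_2$ are simple poles on $-\Sigma$, and
\begin{equation}\label{eq:t}
\Res_{b=\sigma}t_1=c_\sigma\,t_2(u,\sigma),\qquad \Res_{b=-\sigma}t_2=-c_\sigma\,t_1(u,-\sigma).
\end{equation}
Here
\begin{equation}\label{eq:c}
c_\sigma(u)=e^{\ii u/\sigma}/\phi'(\sigma),\qquad 0<|c_\sigma(u)|\le C\sigma e^{-\delta/\sigma}.
\end{equation}

Choose $r\in q^{1/2}\Sigma$ so small that $\sum_{\sigma<r}Ce^{-\delta/\sigma}\le1/2$, and let $V=\{\im u>\delta,\ |b|<r\}$. On bounded sequences indexed by $\{\sigma<r\}$, the operator
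\[
(T\alpha)_\tau=\sum_{\sigma<r}\frac{c_\sigma\alpha_\sigma}{\tau+\sigma}
\]
has norm at most $1/2$ and depends holomorphically on $u$. So for $(e_1,e_2)\in\C^2$, regarded as constant sequences, the equations $\alpha=e_1-T\beta$ and $\beta=e_2-T\alpha$ have a solution which is holomorphic and bounded in $u$. Set
\begin{equation}\label{eq:G}
t_1=e_1+\sum_{\sigma<r}\frac{c_\sigma\beta_\sigma}{b-\sigma},\qquad
t_2=e_2-\sum_{\sigma<r}\frac{c_\sigma\alpha_\sigma}{b+\sigma}.
\end{equation}
Then $t_1(u,-\tau)=\alpha_\tau$ and $t_2(u,\tau)=\beta_\tau$, so \eqref{eq:t} holds for $\sigma<r$. By \eqref{eq:dist} and \eqref{eq:c}, $t$ is tame. Let $G$ be the matrix whose columns $G^1,G^2$ are these solutions for $(e_1,e_2)=(1,0)$ and $(0,1)$.

If $t$ and $\tilde t$ both satisfy \eqref{eq:t}, then $\det(t,\tilde t\,)=t_1\tilde t_2-t_2\tilde t_1$ has at most simple poles, and its residues vanish. If both are tame, this determinant is therefore holomorphic across $b=0$. In particular, for fixed $u$ the formulas \eqref{eq:G} make $\det G$ an entire function of $b$. It tends to $1$ at infinity, so
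\begin{equation}\label{eq:det}
\det G=1 .
\end{equation}
For any section $t$ over an open subset of $V$, Cramer's rule now gives $t=G\pp$, where $\pp=(\det(t,G^2),\det(G^1,t))$ is holomorphic. So $G^1,G^2$ is a basis of $\cE$ on $V$.\qe

\begin{stmt}{Lemma 4.3}
Put $D={\rm diag}(-\ii/2,\ii/2)$. The operator $\nabla=b\,\partial/\partial u+D$ preserves $\cE$. The formulas
\[
(a^*s)(u,b)=(e^{2\pi\ii a'b}s_1,\ s_2)(u+2\pi a,b),\qquad (g^*s)(u,b)=s(qu,qb)
\]
lift the action of $\Gamma_0$ to $\cE$, and this lift commutes with $\nabla$.
\end{stmt}

\bp All these operators preserve tameness; for $\nabla$ this follows from Cauchy's estimate in $u$. They also preserve the position and order of the poles. Conditions \eqref{eq:s} say that on each line $b=\pm\sigma$ the value, respectively the residue, of $s$ is a multiple of $(e^{\ii u/b},1)$. Since
\[
\nabla(e^{\ii u/b},1)=\tfrac{\ii}{2}\,(e^{\ii u/b},1),
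\]
they are preserved by $\nabla$. They are preserved by $g^*$ because $u/b$ is $g$-invariant and $q\Sigma=\Sigma$. On $b=\pm\sigma$ the operator $a^*$ multiplies the ratio $e^{\ii u/b}$ by
\[
\exp\bigl(\pm2\pi\ii\,(a/\sigma+a'\sigma)\bigr).
\]
This equals $1$, because $a/\sigma\in\Z[\ve]$ and $(a/\sigma)'=a'\sigma$.

To check the group law, let $\Gamma_0$ act on a real variable $x_1$ by $a\cdot x_1=x_1+2\pi a'$ and $g\cdot x_1=x_1/q$. Then $a^*$ and $g^*$ correspond to the ordinary pull-back of the function $(e^{\ii bx_1}s_1,s_2)$ of $(u,b,x_1)$. Both commute with $b\,\partial/\partial u$ and with $D$.\qe

\medskip
By Lemmas 4.1--4.3, the pull-back of $\cE$ to $\widetilde M$ descends to a holomorphic vector bundle $E$ of rank two on $M$. It carries an operator $\nabla$ with $\nabla(fs)=(wf)s+f\nabla s$.

\parthead{c) Divergence of the center manifold}

We keep the notation of the proof of Lemma 4.2. Insert the identity
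\[
\frac1{b-\sigma}=-\sum_{l<k}\frac{b^l}{\sigma^{l+1}}+\frac{b^k}{\sigma^k(b-\sigma)},
\]
and its analogue for $-\sigma$, into \eqref{eq:G}. By \eqref{eq:dist} and \eqref{eq:c}, the matrix $G$ has an asymptotic expansion
\[
\widehat G=\sum_{l\ge0}G_l(u)\,b^l\qquad\text{as }b\to0\text{ in }\cC.
\]
The coefficients are holomorphic. The expansion is uniform in $u$, so it may be differentiated in $u$.

Since $\nabla$ commutes with multiplication by functions of $b$ in each component, it has the same expression in terms of $t$ as in terms of $s$. Hence $b\,\partial_uG+DG=GA$ for a holomorphic matrix $A$ on $V$. Passing to expansions in this identity and in \eqref{eq:det}, we get
\begin{equation}\label{eq:hatG}
b\,\partial_u\widehat G+D\widehat G=\widehat GA,\qquad\det\widehat G=1 .
\end{equation}

\begin{stmt}{Lemma 4.4}
Fix $u$ with $\im u>\delta$, and let $\pp(b)$ be a pair of convergent power series in $b$. If one component of the formal series $\widehat G(u,b)\pp(b)$ is zero, then $\pp=0$.
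\end{stmt}

\bp Choose $r'\in q^{1/2}\Sigma$ smaller than $r$ and than the radius of convergence of $\pp$. Sums and products below run over $\sigma<r'$. Put $t=G\pp$. Then $t$ is tame, satisfies \eqref{eq:t}, and has asymptotic expansion $\widehat G\pp$. By \eqref{eq:G} its residues at $\pm\sigma$ are $O(e^{-\delta/\sigma})$. Conditions \eqref{eq:t} are unchanged by $(t_1,t_2)(b)\mapsto(t_2,t_1)(-b)$. So we may assume that $t_1$ is the component with zero expansion.

Let $a_\sigma=\Res_{b=\sigma}t_1$ and $\mu_k=\sum_\sigma a_\sigma\sigma^{-k}$. The function
\[
t_1-\sum_\sigma\frac{a_\sigma}{b-\sigma}
\]
is tame and has no poles, so it is holomorphic at $0$. Its asymptotic expansion, which is then its Taylor series, is $\sum_{k\ge0}\mu_{k+1}b^k$. Hence $\mu_k=O(R^k)$ for some $R>0$.

Fix $\tau\in\Sigma$ with $\tau<\min(r',1/R)$, and consider the entire function
\[
\Pi(x)=\prod_{\sigma\neq\tau}(1-\sigma x)=\sum_{l\ge0}\kappa_lx^l .
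\]
For $x\ge0$ we have $\sum_l|\kappa_l|x^l=\prod_{\sigma\ne\tau}(1+\sigma x)=O(e^{\delta x/2})$, because $\sum_\sigma\sigma$ converges. So the double series below converges absolutely, and
\[
\sum_{l\ge0}\kappa_l\,\mu_{k+l}=\sum_\sigma a_\sigma\sigma^{-k}\,\Pi(1/\sigma)=a_\tau\tau^{-k}\,\Pi(1/\tau).
\]
The left side is $O(R^k)$ as $k\to\infty$, while $1/\tau>R$ and $\Pi(1/\tau)\neq0$. Therefore $a_\tau=0$.

Thus $t_1$ has no poles near $0$. It is then holomorphic at $0$ with zero Taylor series, so $t_1=0$. By the second condition in \eqref{eq:t}, $t_2$ has no poles, so it is holomorphic at $0$. By the first condition, and because $c_\sigma\ne0$, it vanishes at every $\sigma<r'$. Hence $t_2=0$, and $\pp=0$ by \eqref{eq:det}.\qe

\bigskip
\noindent\textbf{Proof of Theorem 1.3.} Let $X=\PP(E)$ be the bundle of lines in $E$. It is a connected compact complex manifold of dimension $12$. In a local frame of $E$ write $\nabla=w+A$, and let $\pp$ be the fibre coordinate. The vector field
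\[
\tilde v=w-(A\pp)\cdot\frac{\partial}{\partial\pp}
\]
on the total space of $E$ does not depend on the frame. It is linear along the fibres, so it induces a holomorphic vector field $v$ on $X$ which projects to $w$.

Locally $X$ is the product of an open subset of $\PP(\cE)$ with an open subset of $\C^9$, with coordinates $(\zeta,z)$, and $v$ comes from the first factor. The zeros of $v$ lie over $b=0$. The involution \eqref{eq:inv} changes $\nabla$ into $-\nabla$, and $v$ and $-v$ have the same center manifold. So it suffices to work over $V$, in the frame $G$.

By \eqref{eq:hatG}, $A(u,0)=G_0^{-1}DG_0$. So $v$ has exactly two zeros over each point with $b=0$, given by $(G_0\pp)_1=0$ and $(G_0\pp)_2=0$. Let $y$ be a zero of the first kind, lying over $u=u_0$; the second kind is treated in the same way. Since $b=vu\in I$, the quotient
\[
f=(\widehat G\pp)_1/(\widehat G\pp)_2
\]
is a section of $\hO$ near $y$. The differentials of $u,b,\zeta,z,f$ form a basis of $T^*_yX$. By \eqref{eq:hatG}, $\tilde v(\widehat G\pp)=-D\widehat G\pp$, so $vf=\ii f$. In these formal coordinates,
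\[
v=b\,\frac{\partial}{\partial u}+\ii f\,\frac{\partial}{\partial f}.
\]
Hence $I\hO_y=(b,f)$, and $I$ defines a reduced submanifold of codimension two. Also $L_y$ has exactly one non-zero eigenvalue, so $W$ has codimension one. As $f=\pi_{\ii}f$ lies in $J_W$, we get $J_{W,y}=(f)$.

Let $\rho$ be an affine coordinate on the fibre $\PP^1$ which vanishes at $y$. In the ring of formal power series at $y$, the element $f$ is a unit times $\rho-\psi(u,b)$, for a series $\psi\in\C[[u-u_0,b]]$ without constant term. If $\psi$ were convergent, the line $\rho=\psi(u_0,b)$ would be spanned by a convergent vector $\pp(b)\neq0$ with $(\widehat G(u_0,b)\pp(b))_1=0$. This contradicts Lemma 4.4. So $\psi$ diverges.

Suppose that $0\neq F\in J_{W,y}\cap\cO_{X,y}$. Expanding $F$ in the variables $(\zeta,z)$ about $y$ and taking a non-zero coefficient, we find a convergent series $F_0(u,b,\rho)\neq0$ with
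\[
F_0(u,b,\psi(u,b))=0 .
\]
This equation has only finitely many formal solutions $\psi$ without constant term, since distinct solutions give distinct prime factors $\rho-\psi$ of $F_0$. By Artin's theorem [Ar], such a formal solution of a convergent equation can be approximated to any order by convergent solutions. So $\psi$ is itself convergent, a contradiction. Therefore $J_{W,y}\cap\cO_{X,y}=0$.

It follows that a closed complex subspace of a neighborhood of $Y$ whose completion contains $W$ has zero ideal at every point of $Y$. Such a subspace contains a neighborhood of $Y$. The last two assertions of the theorem now follow from Theorem 1.1(c) and (b).\qe

\bigskip\bigskip
\centerline{\bf References}
\bigskip

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[Ar] M. Artin, On the solutions of analytic equations, {\it Invent. Math.} 5 (1968), 277--291.

[BS] C. B\u anic\u a and O. St\u an\u a\c sil\u a, {\it Algebraic Methods in the Global Theory of Complex Spaces}, Wiley, 1976.

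[Bin] J. Bingener, \"Uber formale komplexe R\"aume, {\it Manuscripta Math.} 24 (1978), 253--293.

[Bis] J.-M. Bismut, Holomorphic and de Rham torsion, {\it Compos. Math.} 140 (2004), 1302--1356.

[Bl] A. Blanchard, Sur les vari\'et\'es analytiques complexes, {\it Ann. Sci. \'Ecole Norm. Sup.} 73 (1956), 157--202.

[BR] U. Bruzzo and V. N. Rubtsov, Koszul complexes and spectral sequences associated with Lie algebroids, arXiv:2012.09953.

[CL] J. B. Carrell and D. I. Lieberman, Holomorphic vector fields and Kaehler manifolds, {\it Invent. Math.} 21 (1973), 303--309.

[F] H. Feng, Holomorphic equivariant cohomology via a transversal holomorphic vector field, arXiv:math/0304200.

[Fr] J. Frisch, Points de platitude d'un morphisme d'espaces analytiques complexes, {\it Invent. Math.} 4 (1967), 118--138.

[IY] Yu. Ilyashenko and S. Yakovenko, {\it Lectures on Analytic Differential Equations}, Graduate Studies in Mathematics 86, Amer. Math. Soc., 2008.

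[In] M. Inoue, On surfaces of class ${\rm VII}_0$, {\it Invent. Math.} 24 (1974), 269--310.

[L] K. Liu, Holomorphic equivariant cohomology, {\it Math. Ann.} 303 (1995), 125--148.

[Reb] J. C. Rebelo, R\'ealisation de germes de feuilletages holomorphes par des champs semi-complets en dimension 2, {\it Ann. Fac. Sci. Toulouse Math.} 9 (2000), 735--763.

[Rei] H. Reis, Semi-complete vector fields of saddle-node type in $\C^n$, {\it Trans. Amer. Math. Soc.} 360 (2008), 6611--6630.

[SS] V. Serganova and A. Sherman, Localization theorem for homological vector fields, arXiv:2210.13264.

[Se] J.-P. Serre, {\it Local Algebra}, Springer, 2000.

[Sh] A. Shabat, The infinite-dimensional dressing dynamical system, {\it Inverse Problems} 8 (1992), 303--308.

\endgroup

\end{document}
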